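\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Forb}{Forb_h}
\DeclareMathOperator{\Forbi}{Forb_e}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sh}{Sh}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Piece}{\mathcal{P}}
\newcommand{\Fraisse}{Fra\"{\i}ss\'e}

\begin{document}

\title{Generic lifts for forbidden homomorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hubi\v cka and Ne\v set\v ril showed that a class given by finitely many
forbidden homomorphisms from connected structures has a model complete
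universal structure, and that this structure is the shadow of a finitely
bounded ultrahomogeneous lift with the same automorphisms. We give a short
self-contained proof. A single extension lemma yields universality,
ultrahomogeneity and model completeness, and the finite bounds follow from
ultrahomogeneity. We also recover the sharper form of the theorem, in which
the new relations correspond to pieces of the forbidden structures. For this
a lemma on separators in graphs replaces the case analysis of the original
proof.
\end{abstract}

\section{Introduction}

A universal structure represents a whole class by one of its members, and it
is most useful when it has many symmetries. This paper is about universal
structures for classes defined by forbidden homomorphisms.

Given a family $\F$ of finite relational structures, write $\Forb(\F)$ for
the class of countable structures that receive no homomorphism from a member
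of $\F$. Write $\Forbi(\F)$ for the class of countable structures into which
no member of $\F$ embeds. A member of a class $\K$ is \emph{universal} for
$\K$ if all members of $\K$ embed into it. The starting point is a result of
Cherlin, Shelah and Shi \cite{CSS}, extended from graphs to relational
structures in \cite{CS}.

\begin{thm}\label{thm:css}
If $\F$ is a finite family of finite connected structures, then $\Forb(\F)$
contains an $\omega$-categorical universal structure.
\end{thm}

Hubi\v cka and Ne\v set\v ril \cite{HN} strengthened this using lifts and
shadows. We recall their terminology; see \cite{Hodges} for the model theory.

A \emph{type} $\Delta$ is a finite list of positive arities. A
\emph{structure} $\str A$ of type $\Delta$ consists of a countable (possibly
finite or empty) vertex set $A$ and a relation of each listed arity. The
members of these relations are the \emph{tuples} of $\str A$. A
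\emph{homomorphism} preserves all relations, and an \emph{embedding} is an
isomorphism onto an induced substructure. If $\Delta'$ extends $\Delta$, a
structure $\str X$ of type $\Delta'$ is a \emph{lift}. Its \emph{shadow}
$\sh(\str X)$ is obtained by discarding the new relations.

A structure is \emph{ultrahomogeneous} if each isomorphism between its finite
substructures extends to an automorphism. It is \emph{generic} for $\K$ if it
is also universal for $\K$. It is \emph{model complete} if each first-order
formula is equivalent in it to an existential one. The \emph{age} of a
structure, or of a class, consists of the finite structures that embed into
it, or into one of its members. By \Fraisse's theorem, the age of an
ultrahomogeneous structure is an \emph{amalgamation class} (it has the
hereditary, joint embedding and amalgamation properties). The structure is
then determined by its age, and is called its \emph{\Fraisse{} limit}.

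Our subject is the main result of \cite{HN}, Theorem~1.3 there. We state it
with an added bound on the members of $\F'$.

\begin{thm}\label{thm:main}
Let $\F$ be a finite family of connected structures of type $\Delta$, each
with at most $m$ vertices, where $m\geq1$ is an integer. Then there are a type
$\Delta'$ extending $\Delta$ and a finite family $\F'$ of structures of type
$\Delta'$, each with at most $m$ vertices, such that:
\begin{enumerate}
\item $\Age(\Forbi(\F'))$ is an amalgamation class, and its shadow is
$\Age(\Forb(\F))$;
\item its \Fraisse{} limit $\str U'$ is generic for $\Forbi(\F')$, and
$\str U=\sh(\str U')$ is universal for $\Forb(\F)$;
\item $\str U$ is model complete;
\item $\Aut(\str U)=\Aut(\str U')$.
\end{enumerate}
\end{thm}

The proof in \cite{HN} follows the method of homogenization, which goes back
to Covington \cite{Cov}. It defines a class of complete lifts, proves
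amalgamation by an analysis of nested pieces, forms the limit, and then
proves model completeness. The finiteness of $\F'$ is not spelled out there.
Related analyses of pieces appear in \cite{HNreg,HNram}. The proof of
Theorem~\ref{thm:css} in \cite{CSS} studies existentially complete structures
through their first-order theory and algebraic closure. If arities are of no
concern, one may lift by all primitive positive formulas with at most $m$
variables, as is customary in constraint satisfaction; see
\cite[Chapter~4]{Bod} and \cite{BMM}.

We borrow from all of these. From \cite{CSS} we take existentially complete
structures and the idea that small formulas control their free amalgams.
Lemma~4 of the arXiv version of \cite{CSS} is the closest precursor of our
Lemma~\ref{lem:ext}. Canonical lifts, pieces and the flip operation come from
\cite{HN}. No novelty is claimed for Lemma~\ref{lem:ec}, for the flip in
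Lemma~\ref{lem:flip}, or for the choice of small rooted structures as new
relations.

The simplification has three sources. First, we work with finite maps that
preserve the new relations \emph{in one direction only}. Such a map can always
be extended, and between existentially complete structures its inverse is of
the same kind. This gives universality, ultrahomogeneity and model
completeness at once. There is no amalgamation class to verify, no negated
relation to define existentially, and no passage to a model companion. Second,
$\F'$ is obtained from ultrahomogeneity by gluing copies of $\str U$. These
two steps prove Theorem~\ref{thm:main} in Section~\ref{sec:basic}. Third, for
the sharper form \cite[Theorem~3.3]{HN}, whose arities are the sizes of
minimal separating cuts, we remove the vertices of a cut one at a time. This
is done in Section~\ref{sec:arities}. Apart from \Fraisse's theorem as stated
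above, no outside result is used.

\section{Preliminaries}

Fix $\F$ and $m$ as in Theorem~\ref{thm:main}. We write $\str A[X]$ for the
substructure induced on $X$, and $\str A\subseteq\str B$ if
$\str A=\str B[A]$. Two structures \emph{agree} on $X$ if they induce the same
structure on it. The \emph{union} of structures is formed by uniting their
vertex sets and their corresponding relations. If the structures agree on
their pairwise intersections, each is an induced substructure of the union.
For two such structures, $\str A\cup\str B$ is their \emph{free amalgam}.

In the \emph{Gaifman graph} of $\str A$, two distinct vertices are adjacent
when they occur in a common tuple. We call $\str A$ \emph{connected} if this
graph is connected.

A \emph{rooted structure} $\Piece=(\str P,\vec R)$ is a finite structure with
a non-empty sequence $\vec R$ of distinct vertices, its \emph{root}. A pair
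$(\Piece,\vec v)$ is a \emph{label} of $\str A$ if some homomorphism
$\str P\to\str A$ sends $\vec R$ to $\vec v$. It is a label \emph{on} $X$ if
all entries of $\vec v$ lie in $X$. We consider only rooted structures with at
most $m$ vertices, taken up to isomorphism. They form a finite set $M$, so a
finite set of vertices carries finitely many labels.

For $S\subseteq M$, the \emph{canonical lift} $L_S(\str A)$ has one new
relation for each $\Piece\in S$. It consists of those $\vec v$ for which
$(\Piece,\vec v)$ is a label of $\str A$. We abbreviate $L_M$ to $L$.

\begin{defn}
A structure $\str U\in\Forb(\F)$ is \emph{existentially complete} if, whenever
$\str U\subseteq\str B\in\Forb(\F)$ and $W\subseteq B$ is finite, there is an
embedding $\str B[W]\to\str U$ that fixes $W\cap U$ pointwise.
\end{defn}

The next lemma is standard.

\begin{lem}\label{lem:ec}
\begin{enumerate}
\item[(a)] Every $\str A\in\Forb(\F)$ is an induced substructure of an
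existentially complete structure.
\item[(b)] If $\str U$ is existentially complete and
$\str U\subseteq\str B\in\Forb(\F)$, then $L(\str U)\subseteq L(\str B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Up to renaming the vertices outside $A$, there are countably many finite
structures $\str W$ that agree with $\str A$ on $W\cap A$. Treat them in turn,
starting from $\str A$. If the structure built so far has an extension in
$\Forb(\F)$ into which $\str W$ embeds with $W\cap A$ fixed, pass to such an
extension. Call the union $\str A^+$, and let $\str U$ be the union of the
chain $\str A\subseteq\str A^+\subseteq\str A^{++}\subseteq\cdots$. These
unions lie in $\Forb(\F)$, because the members of $\F$ are finite. Given
$\str B$ and $W$ as in the definition, $W\cap U$ lies in some term of the
chain. Then $\str B[W]$ was embedded in the next round, since $\str B$ was an
available extension.

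(b) If $h:\str P\to\str B$ sends the root into $U$, compose it with an
embedding $\str B[h(P)]\to\str U$ that fixes $h(P)\cap U$.
\end{proof}

\section{Basic construction}\label{sec:basic}

We show that any existentially complete structure can serve as $\str U$, with
$\str U'=L(\str U)$.

\begin{lem}\label{lem:flip}
Let $\str A,\str B\in\Forb(\F)$ agree on $X=A\cap B$. If every label of
$\str A$ on $X$ is a label of $\str B$, then $\str A\cup\str B\in\Forb(\F)$.
\end{lem}

\begin{proof}
Suppose that $f:\str F\to\str A\cup\str B$ is a homomorphism with
$\str F\in\F$. Put $P=f^{-1}(A)$, $Q=f^{-1}(B)$ and $R=P\cap Q$. Each tuple of
$\str F$ lies in $P$ or in $Q$. Since $\str F$ is connected and maps to neither
$\str A$ nor $\str B$, the set $R$ is non-empty. Thus $\str F[P]$, rooted at
$R$, gives a label of $\str A$ on $X$. So some homomorphism
$\str F[P]\to\str B$ coincides with $f$ on $R$. Together with $f|_Q$ it forms a
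homomorphism $\str F\to\str B$, a contradiction.
\end{proof}

\begin{defn}
A \emph{good map} from $\str A$ to $\str B$ is an embedding
$p:\str A[X]\to\str B$, with $X$ finite, such that $(\Piece,p(\vec v))$ is a
label of $\str B$ for each label $(\Piece,\vec v)$ of $\str A$ on $X$.
\end{defn}

The following lemma is the core of the proof.

\begin{lem}\label{lem:ext}
Let $p$ be a good map from $\str A\in\Forb(\F)$ to an existentially complete
structure $\str U$.
\begin{enumerate}
\item[(a)] For each $a\in A$, the map $p$ extends to a good map defined at $a$.
\item[(b)] If $\str A$ is existentially complete too, then $p^{-1}$ is good.
\end{enumerate}
\end{lem}

\begin{proof}
Rename the vertices of $\str A$ so that $p$ is the identity on $X=A\cap U$.
By Lemma~\ref{lem:flip}, $\str D=\str A\cup\str U$ lies in $\Forb(\F)$.

(a) Choose a finite $W\subseteq A$ that contains $X\cup\{a\}$ and, for each
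label of $\str A$ on $X\cup\{a\}$, the image of a homomorphism witnessing it.
As $\str U\subseteq\str D$, some embedding $\str A[W]\to\str U$ fixes $X$. Its
restriction to $X\cup\{a\}$ is good.

(b) A label of $\str U$ on $X$ is a label of $\str D$, and hence of $\str A$ by
Lemma~\ref{lem:ec}(b).
\end{proof}

From now on fix an existentially complete $\str U$. One exists by
Lemma~\ref{lem:ec}(a), applied to the empty structure.

\begin{corollary}\label{cor:bf}
The structure $\str U$ is universal for $\Forb(\F)$, and every good map from
$\str U$ to $\str U$ extends to an automorphism.
\end{corollary}

\begin{proof}
To embed $\str A\in\Forb(\F)$, start with the empty map and apply
Lemma~\ref{lem:ext}(a) to the vertices of $\str A$ in turn. For the second
claim go back and forth: by Lemma~\ref{lem:ext}(b), part (a) may be applied
alternately to the map and to its inverse.
\end{proof}

It remains to find $\F'$. We allow an arbitrary $S\subseteq M$, for use in
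Section~\ref{sec:arities}.

\begin{lem}\label{lem:bounds}
Suppose that $\str U'=L_S(\str U)$ is ultrahomogeneous. Let $\str X$ be a lift
of the same type, all of whose substructures with at most $m$ vertices embed
into $\str U'$. Then $\str X$ embeds into $\str U'$.
\end{lem}

\begin{proof}
For each $Z\subseteq X$ with $|Z|\le m$, take a copy $\str U_Z$ of $\str U$ with
$\str X[Z]\subseteq L_S(\str U_Z)$. Choose the sets $U_Z\setminus Z$ disjoint
from each other and from $X$. Let $\str D$ be the union of $\sh(\str X)$ and
all the $\str U_Z$. It is countable, and each of these structures is induced
in it.

Suppose that $f:\str F\to\str D$ is a homomorphism with $\str F\in\F$. Put
$Y=f(F)\cap X$, so that $|Y|\le m$. For each $Z$, ultrahomogeneity gives an
isomorphism $\str U_Z\to\str U_Y$ that fixes $Y\cap Z$. Use it on
$U_Z\setminus Z$, and use the identity on $Y$. This maps $\str D[f(F)]$
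homomorphically to $\str U_Y$, which is impossible. Hence
$\str D\in\Forb(\F)$.

By universality we may assume that $\str D\subseteq\str U$. Each $\str U_Z$ is
existentially complete, so $\str X[Z]\subseteq L_S(\str U_Z)\subseteq\str U'$ by
Lemma~\ref{lem:ec}(b). As $\sh(\str X)\subseteq\str U$ and the new relations
have arity at most $m$, we get $\str X\subseteq\str U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\str U'=L(\str U)$. Automorphisms of $\str U$ preserve labels, which gives
(4). An isomorphism between finite substructures of $\str U'$ is a good map,
so $\str U'$ is ultrahomogeneous by Corollary~\ref{cor:bf}.

Let $\F'$ consist of the lifts with at most $m$ vertices that do not embed into
$\str U'$, one from each isomorphism class. By Lemma~\ref{lem:bounds},
$\Forbi(\F')$ is the class of lifts that embed into $\str U'$. So $\str U'$ is
generic for this class and is the \Fraisse{} limit of its age. The shadows of
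its members are the structures that embed into $\str U$, that is, the members
of $\Forb(\F)$. This gives (1) and (2).

For $\vec a\in U^n$, let $\theta_{\vec a}(\vec x)$ say that $a_i\mapsto x_i$
defines a good map. This is an existential formula of type $\Delta$: it lists
the atomic and negated atomic formulas true of $\vec a$, equalities included,
and asserts the existence of finitely many homomorphisms from finite
structures. By Corollary~\ref{cor:bf} it defines the orbit of $\vec a$ under
$\Aut(\str U)$. For each $n$ there are only finitely many such formulas. Every
definable relation is a union of orbits, so it is defined by a finite
disjunction of them. This gives (3).
\end{proof}

The family $\F'$ can also be described without reference to $\str U$. Let
$\str X$ be a finite lift of the type of $L(\str U)$, and regard the members of
its new relations as labels. Form $\str X^*$ from $\sh(\str X)$ by attaching,
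for each label $(\Piece,\vec v)$, a new copy of $\str P$ with its root
identified with $\vec v$. Call $\str X$ \emph{consistent} if
$\sh(\str X)\subseteq\str X^*\in\Forb(\F)$.

\begin{prop}\label{prop:explicit}
A finite lift $\str X$ embeds into $L(\str U)$ if and only if it is consistent
and no lift obtained by adding labels to it is consistent. In particular,
$\F'$ can be computed from $\F$.
\end{prop}

\begin{proof}
Let $\str X\subseteq L(\str U)$. Then $\str X$ is consistent, since a
homomorphism $\str X^*\to\str U$ fixes $X$. Suppose that adding labels gives a
consistent lift $\str Y$. An embedding $\str Y^*\to\str U$ restricts on $X$ to
a good map from $\str U$ to $\str U$, and this extends to an automorphism. So
the added labels were labels of $\str U$ already, and $\str Y=\str X$.

Conversely, if $\str X$ is consistent we may assume that
$\str X^*\subseteq\str U$. Then $L(\str U)[X]$ is consistent and has all labels
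of $\str X$. If no labels can be added, it equals $\str X$.
\end{proof}

\section{Bounding arities}\label{sec:arities}

The lift $L$ has many redundant relations. We now show that those used in
\cite{HN} suffice.

For a set $K$ of vertices of a graph, let $N(K)$ be the set of vertices outside
$K$ with a neighbour in $K$. Call a non-empty connected set $K$ a \emph{side}
if there is a non-empty connected set $K'$, disjoint from $K$, with
$N(K')=N(K)$. Then $K$ and $K'$ are two of the components left after deleting
$N(K)$. In the Gaifman graph of $\str F\in\F$, the sets $N(K)$ arising from
sides are the \emph{minimal g-separating g-cuts} of \cite{HN}. The structure
$\str F[K\cup N(K)]$, rooted at $N(K)$ in some fixed order, is a \emph{piece}
of $\str F$. Let $\Pi\subseteq M$ be the set of pieces of members of $\F$.

Following \cite{HN}, a lift $\str X$ is \emph{complete} if there is
$\str A\in\Forb(\F)$ such that $\str X\subseteq L_\Pi(\str B)$ whenever
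$\str A\subseteq\str B\in\Forb(\F)$. The next statement contains
\cite[Theorem~3.3]{HN}.

\begin{thm}\label{thm:pieces}
Theorem~\ref{thm:main} holds with $\str U'=L_\Pi(\str U)$, and $\Forbi(\F')$ is
then the class of complete lifts. In particular, each new arity is the size of
a minimal g-separating g-cut of a member of $\F$.
\end{thm}

All the combinatorics lies in the following lemma, which is in the spirit of
Dirac's theorem on simplicial vertices of chordal graphs \cite{Dirac}.

\begin{lem}\label{lem:graph}
Let $G$ be a finite connected graph and $Y$ a non-empty set of its vertices.
Then there is $y\in Y$ such that all components of $G\setminus Y$ adjacent to
$y$, with at most one exception, are sides.
\end{lem}

\begin{proof}
Consider $V(G)$ together with all sides $K$ for which $N(K)\subseteq Y$. Among
these sets choose an inclusion-minimal $K$ that meets $Y$, and take
$y\in K\cap Y$. Let $C_1\ne C_2$ be components of $G\setminus Y$ adjacent to
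$y$. Both lie in $K$, because $N(K)\subseteq Y$. We show that one of them is a
side.

Choose an inclusion-minimal $T\subseteq N(C_1)$ that separates $C_1$ from
$C_2$, and let $K_i$ be the component of $G\setminus T$ containing $C_i$. By
minimality each vertex of $T$ has a neighbour in both $K_1$ and $K_2$. So both
are sides, with neighbourhood $T\subseteq Y$.

We claim that some $K_i$ lies in $K$. This is clear if $K=V(G)$. Otherwise take
$K'$ as in the definition of a side. It is connected and avoids
$T\subseteq K\cup N(K)$, so it lies in one component of $G\setminus T$. Some
$K_i$ is a different component, and therefore avoids $N(K')=N(K)$. Being
connected and meeting $K$, it lies in $K$.

This $K_i$ is a proper subset of $K$, since it misses $C_{3-i}$. By the choice
of $K$ it does not meet $Y$. Hence $C_i=K_i$ is a side.
\end{proof}

\begin{lem}\label{lem:pieces}
Let $\str A,\str B\in\Forb(\F)$. If $L_\Pi(\str A)$ and $L_\Pi(\str B)$ agree on
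$X=A\cap B$, then $\str A\cup\str B\in\Forb(\F)$.
\end{lem}

\begin{proof}
Suppose that some $\str F\in\F$, with Gaifman graph $G$, maps to
$\str A\cup\str B$. Consider a homomorphism $f:\str F\to\str A\cup\str B$ and a
set $Y\subseteq f^{-1}(X)$ such that each component of $G\setminus Y$ is mapped
into $A$ or into $B$. Such pairs exist, as one may take $Y=f^{-1}(X)$. Choose
one with $|Y|$ least. Then $Y\ne\emptyset$, since $\str F$ is connected and maps
to neither $\str A$ nor $\str B$.

Take $y$ from Lemma~\ref{lem:graph}. By symmetry, assume that the exceptional
component, if there is one, is mapped into $B$. Let $C$ be a component adjacent
to $y$ that is not mapped into $B$. Then $C$ is a side, and $f$ maps the piece
$\str F[C\cup N(C)]$ to $\str A$ with its root in $X$. By hypothesis this piece
has a homomorphism to $\str B$ that coincides with $f$ on $N(C)$. Redefine $f$
on each such $C$ accordingly. It remains a homomorphism, because a tuple that
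meets $C$ lies in $C\cup N(C)$.

Now $y$ and all components adjacent to it are mapped into $B$. Together they
form one component of $G\setminus(Y\setminus\{y\})$, and the other components
are unchanged. So $Y\setminus\{y\}$ can replace $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Let $p$ be an isomorphism between finite substructures of
$\str U'=L_\Pi(\str U)$. View it as a map from $\str U$ to a copy $\str V$ of
$\str U$, named so that $p$ is the identity on $U\cap V$. By
Lemma~\ref{lem:pieces}, $\str U\cup\str V\in\Forb(\F)$. By
Lemma~\ref{lem:ec}(b), both $L(\str U)$ and $L(\str V)$ are induced in
$L(\str U\cup\str V)$. So $p$ is good, and it extends to an automorphism by
Corollary~\ref{cor:bf}. Thus $\str U'$ is ultrahomogeneous. The rest of the
proof of Theorem~\ref{thm:main} applies unchanged, with $S=\Pi$ in
Lemma~\ref{lem:bounds}.

Finally, every $\str X\subseteq\str U'$ is complete: take $\str A=\str U$ and
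use Lemma~\ref{lem:ec}(b). Conversely, if $\str A$ shows that $\str X$ is
complete, take for $\str B$ a copy of $\str U$ containing $\str A$. Then
$\str X\subseteq L_\Pi(\str B)\cong\str U'$.
\end{proof}

\end{document}
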